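# Amortized Learning and Loading of Random Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum algorithms that process a probability distribution typically call a loading circuit many times in sequence. For a generic distribution on $n$ qubits, one accurate call takes about $2^n$ gates, so $Q$ calls are usually charged about $Q2^n$ gates.

We show that $2^n+Q2^{n/2}$ gates suffice, up to logarithmic factors, for every distribution and every surrounding circuit. The compilation introduces no error and multiplies the cost of the rest of the algorithm by at most three. A matching lower bound holds for unitary circuits that use the rest of the algorithm as a black box. With mid-circuit measurements, the expected cost per call falls to roughly $\sum_x\sqrt{p_x}$, or to the corresponding $\ell_1$ norm in any efficiently implementable basis.

We combine this with a training procedure that works from samples, runs in nearly linear time and has a proven accuracy. Every distribution with a bounded number of modes can then be learned and loaded with an amortized number of gates polynomial in $n$ and $\log(1/\varepsilon)$. For option pricing with Quantum Amplitude Estimation, the total loading cost is about $1/\varepsilon$, whereas repeating any fixed loader of accuracy $\varepsilon$ costs about $1/\varepsilon^2$ in the worst case.

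## I. Introduction

Quantum Amplitude Estimation (QAE) [1] and the HHL algorithm [2] access their input through a unitary that prepares it. For a distribution $p$ on $\{0,\dots,2^n-1\}$, the required state is

$$|\psi\rangle=\sum_x\sqrt{p_x}\,|x\rangle .$$

The unitary and its inverse are applied many times, and their cost can cancel the speed-up of the algorithm [3].

Zoufal, Lucchi and Woerner [4] proposed to learn such a unitary from samples with a quantum Generative Adversarial Network (qGAN). Their generator has $\mathrm{poly}(n)$ gates by construction, but it comes without an accuracy guarantee. No such guarantee can hold for all distributions, since some require $\Omega(2^n/n)$ gates even at constant error (Appendix D).

Much subsequent work has optimized a single call. Series expansions exploit smoothness [5], and randomized truncation improves the accuracy of sparse approximations up to quadratically [6]. The number of $T$ gates can be reduced to about $2^{n/2}$ [7], with analogous results for sparse states [8]. The total gate count for a generic state, however, remains about $2^n$.

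Mass production makes many *parallel* calls almost as cheap as one [9–12]. Much less is known about *sequential* calls, where each input depends on the previous output. Huggins, Khattar and Wiebe [12] reduce the cost of sequential table lookups by almost a factor of two. They also suggest that mass production might be combined with density matrix exponentiation [13], as used for precomputation in [14]. The direct combination has a cost quadratic in the number of calls (Sec. II).

This work gives a quadratic reduction of the cost per sequential call and shows that it is optimal. Table I compares the resulting gate counts. At $Q=2^n$, for instance, the earlier methods need about $2^{2n}$ gates, and ours needs about $2^{3n/2}$.

| Method | Gates for $Q$ sequential calls | Added error |
|---|---|---|
| One circuit per call [7, 15] | $\tilde O(Q2^n)$ | none |
| Lookup resource states [12] | $\tilde O(Q2^n)$ | none |
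| Direct combination of [10] and [13] | $\tilde O(2^n+Q^2/\eta)$ | $\eta$ |
| **Theorem 1** | $\tilde O(2^n+Q2^{n/2})$ | none |
| **Lower bound, Sec. III D** | $\tilde\Omega(2^n+Q2^{n/2})$ | constant |

*Table I. Loading cost for a generic distribution. The lower bound concerns unitary circuits that use the rest of the algorithm as a black box.*

Sec. II recalls parallel state preparation. Sec. III states the main results, constructs the generator and discusses optimality. Sec. IV applies the scheme to option pricing, and Sec. V lists limitations and open questions. The remaining proofs are in the appendices.

## II. Quantum Mass Production

We count arbitrary one- and two-qubit gates and allow ancillas initialized to $|0\rangle$. No quantum random access memory is assumed. A *dynamic* circuit may also measure qubits, at unit cost, and choose later gates according to the outcomes. The notation $\tilde O$ hides factors polynomial in $n$ and in the logarithms of the accuracy and confidence parameters. Statements with $\tilde\Omega$, and the comparisons with earlier methods, assume $Q\le2^{\mathrm{poly}(n)}$.

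A sorting network answers $K$ parallel queries to a table of size $s$ with about $s+K$ gates [10, 11]. Applied to the Grover–Rudolph construction [15], this gives the following lemma. Appendix A contains a proof for completeness.

**Lemma 1.** Let $|\chi\rangle$ be an $n$-qubit state with at most $s$ nonzero amplitudes, and let $b\ge1$. There is a state $|\chi'\rangle$ with $\|\chi'-\chi\|\le2\pi(n+1)2^{-b}$ such that, for every $K$, a unitary circuit with $(s+K)\,\mathrm{poly}(n,b,\log K)$ gates prepares $|\chi'\rangle^{\otimes K}$ exactly.

Copies of a state are therefore cheap in bulk. An algorithm such as QAE, however, needs a unitary that acts on arbitrary inputs. Density matrix exponentiation implements a reflection about $|\chi\rangle$ with error $\eta'$ from $O(1/\eta')$ copies [13], and this is optimal if only copies are available [16]. A total error $\eta$ over $Q$ calls then consumes $O(Q^2/\eta)$ copies.

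Our construction uses the additional fact that the circuit of Lemma 1 can be run backwards. This tests a whole batch of used copies for damage at the price of about one ordinary call.

## III. Amortized Distribution Learning and Loading

For a unit vector $c\in\mathbb C^{2^n}$, let $\sigma_m(c)$ be the Euclidean norm of what remains after its $m$ entries of largest modulus are removed. Define

$$m_\varepsilon=\min\{m\ge1:\sigma_m\le\varepsilon\},\qquad \kappa_\varepsilon=1+\max_{1\le m<m_\varepsilon}\sqrt m\,\sigma_m ,\tag{1}$$

where an empty maximum is zero. Every remaining entry has modulus at most $\|c\|_1/m$, so $\sigma_m^2\le\|c\|_1^2/m$. Hence

$$m_\varepsilon\le2^n,\qquad \kappa_\varepsilon\le2\|c\|_1\le2\cdot2^{n/2}.\tag{2}$$

A *$(Q,G)$-circuit* is any unitary circuit with $Q\ge1$ calls to controlled $U$ or $U^\dagger$ and $G$ other gates.

**Theorem 1 (loading).** Let $c$ be an $n$-qubit state and $0<\varepsilon<1$. For each item below there is a generator $U$ with $\|U|0\rangle-c\|\le2\varepsilon$ such that every $(Q,G)$-circuit is implemented exactly by

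- (a) a dynamic circuit with at most $2G+\tilde O(m_\varepsilon+Q\kappa_\varepsilon)$ gates in expectation;
- (b) a unitary circuit with at most $3G+\tilde O(m_\varepsilon+Q\sqrt{m_\varepsilon})$ gates;
- (c) a unitary circuit with at most $2^{O(\sqrt n)}\big[G+\tilde O(m_\varepsilon+Q\kappa_\varepsilon)\big]$ gates.

Each implementation uses $\tilde O(m_\varepsilon)$ ancillas and returns them to $|0\rangle$. The other gates and their inverses are used only as black boxes.

When $p$ is given by samples, we work in the Haar wavelet basis. The Haar coefficients of a computational basis vector have $\ell_1$ norm at most $1+\sqrt2$. Thus, in this basis too, $\kappa_\varepsilon=O(\sum_x\sqrt{p_x})$, and it is often much smaller.

**Theorem 2 (learning and loading).** Let $p$ be any distribution on $\{0,\dots,2^n-1\}$, let $0<\varepsilon<1/14$ and $0<\delta<1$, and let $m_\varepsilon,\kappa_\varepsilon$ refer to the Haar coefficients of $|\psi\rangle$. Suppose that

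$$N\ge49\,n^4\,m_\varepsilon\,\big(n+2+\ln(1/\delta)\big)/\varepsilon^2$$

independent samples are given. For each item of Theorem 1, a classical algorithm computes a generator $U$ with $\tilde O(N)$ arithmetic operations. With probability at least $1-\delta$, it satisfies $\|U|0\rangle-\psi\|\le14\varepsilon$ and the gate bound of that item.

The algorithm does not need to know $m_\varepsilon$ or $\kappa_\varepsilon$. Theorem 2 is proved in Appendix B. The next three subsections prove Theorem 1.

### A. Quantum Generator

If $m_\varepsilon=1$, NOT gates and a phase suffice. Otherwise, fix integers

$$1=s_0<s_1<\dots<s_L=m_\varepsilon,\qquad L\le n .$$

Let $\varphi_\ell$ be the normalized restriction of $c$ to its $s_\ell$ largest entries, with ties broken in a fixed order. Then

$$\varphi_\ell=\cos\theta_\ell\,\varphi_{\ell-1}+\sin\theta_\ell\,\xi_\ell ,$$

where $\xi_\ell$ is a unit vector supported on the new entries. The cosine is the ratio of the norms of the two restrictions, so it is at least $(1-\sigma_{s_{\ell-1}}^2)^{1/2}$. Therefore

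$$0<\theta_\ell\le\tfrac\pi2\,\sigma_{s_{\ell-1}} .\tag{3}$$

Let $P_{\ell,\pm}$ project onto $\chi_{\ell,\pm}=(\varphi_{\ell-1}\pm i\xi_\ell)/\sqrt2$. These states have at most $s_\ell$ nonzero amplitudes. The rotation

$$R_\ell=e^{-i\theta_\ell P_{\ell,+}}\,e^{i\theta_\ell P_{\ell,-}}\tag{4}$$

maps $\varphi_{\ell-1}$ to $\varphi_\ell$. The generator is $U=R_L\cdots R_1R_0$, where $R_0$ prepares $\varphi_0$ with NOT gates and a phase.

We have $\|\varphi_L-c\|^2=2-2(1-\sigma_{m_\varepsilon}^2)^{1/2}\le2\varepsilon^2$. Now replace each $\chi_{\ell,\pm}$ by its rounded version from Lemma 1. With $b=O(\log(2n/\varepsilon))$, this changes $U$ by at most $\varepsilon/2$ in operator norm, so $\|U|0\rangle-c\|\le2\varepsilon$. From here on, $U$, $R_\ell$ and $\chi_{\ell,\pm}$ denote the rounded objects, and no further approximation is made.

### B. Exact Rotations from Copies

We first modify one step of density matrix exponentiation. The aim is that, conditioned on the copy being undamaged, the step is exactly proportional to the desired unitary.

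**Lemma 2.** Let $P=|\chi\rangle\langle\chi|$, $\tau\in\mathbb R$ and $\alpha=(5-4\cos\tau)^{-1/2}$. There is a circuit $E$ with $O(n)$ gates, acting on a control qubit, the data, a copy register and a flag qubit, such that

$$\big(\langle\chi|\langle0|\big)\,E\,\big(|\chi\rangle|0\rangle\big)=\alpha\cdot\text{controlled-}e^{i\tau P}.$$

Moreover, $e^{-2\tau^2}\le\alpha^2\le1$.

*Proof.* Let $S$ swap the data and the copy, and let $\Pi_\pm=(I\pm S)/2$. Since $|2-e^{i\tau}|=1/\alpha\ge1$, there are one-qubit unitaries with

$$\langle0|F_+|0\rangle=\alpha e^{i\tau},\qquad\langle0|F_-|0\rangle=\alpha(2-e^{i\tau}),\qquad\langle0|F_0|0\rangle=\alpha .$$

If the control is off, apply $F_0$ to the flag. If it is on, apply $\Pi_+\otimes F_++\Pi_-\otimes F_-$. This takes a coherent swap test, a controlled gate on the flag, and the inverse swap test.

In the second case, the block in which the flag stays zero is

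$$\alpha\big[e^{i\tau}\Pi_++(2-e^{i\tau})\Pi_-\big]=\alpha\big[I+(e^{i\tau}-1)S\big].$$

The matrix element of $S$ between $\langle\chi|$ and $|\chi\rangle$ on the copy register is $P$, and $I+(e^{i\tau}-1)P=e^{i\tau P}$. Finally, $\alpha^{-2}\le1+2\tau^2\le e^{2\tau^2}$. ∎

Now fix a level $\ell$ and drop its index. Consider a *segment*, meaning a unitary circuit $V$ that contains $q$ controlled calls to $R^{\pm1}$ and arbitrary other gates, where

$$q\le\min\{s,\,2\sqrt s/\theta\}.\tag{5}$$

Choose an angle $0<\gamma<\pi/2$ and set $M=\lceil4q\theta^2/\sin^2\gamma\rceil$. Split each exponential in Eq. (4) into $M$ steps with $\tau=\pm\theta/M$. By Eq. (5), the total number of steps is

$$K=2qM\le2q+8q^2\theta^2/\sin^2\gamma\le34s/\sin^2\gamma .$$

Define a circuit $A$ as follows.

1. Prepare $K/2$ copies of each of $\chi_+$ and $\chi_-$ with Lemma 1.
2. Run the segment, replacing every step by the circuit of Lemma 2 with a fresh copy and a fresh flag.
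3. Invert the preparation of step 1.

Each copy and each flag is used only once in step 2. The block of $A$ with all ancillas in $|0\rangle$ is therefore $\alpha^KV$, and

$$\alpha^{2K}\ge e^{-4q\theta^2/M}\ge1-4q\theta^2/M\ge\cos^2\gamma .$$

A rotation of one more ancilla lowers the amplitude to exactly $\cos\gamma$. With $\Pi$ denoting the projector onto all ancillas being zero, we obtain

$$\Pi A\Pi=\cos\gamma\;V\otimes|0\rangle\langle0| .\tag{6}$$

The factor $\cos\gamma$ is removed by oblivious amplitude amplification [17]. For an arbitrary input $|v\rangle$, write

$$A|v,0\rangle=\cos\gamma\,e_1+\sin\gamma\,e_2,\qquad e_1=|Vv,0\rangle,\qquad\Pi e_2=0 .$$

The adjoint of Eq. (6) gives $\Pi A^\dagger e_1=\cos\gamma\,|v,0\rangle$, and hence $\Pi A^\dagger e_2=\sin\gamma\,|v,0\rangle$. Let $Z=2\Pi-I$. In the plane spanned by $e_1$ and $e_2$, the operator $Z$ reflects about the line at angle $0$, and $AZA^\dagger$ reflects about the line at angle $\gamma$. We use this in two ways, and call one application of $A$ or $A^\dagger$ a *pass*.

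*Unitary version.* For $\gamma=\pi/3$, we have $-AZA^\dagger ZA|v,0\rangle=e_1$. The number of passes is $\rho=3$.

*Dynamic version.* Take $\gamma=\pi/(8L)$, apply $A$ and measure $\{\Pi,I-\Pi\}$. With probability $\cos^2\gamma$, the state is $e_1$. Otherwise it is $e_2$, and we apply $(ZAZA^\dagger)^{2L}$. This rotates by $-4L\gamma=-\pi/2$ and again yields $e_1$. The outcome probabilities do not depend on $v$, and the expected number of passes is

$$\rho=1+4L\sin^2\gamma\le1+\frac{\pi^2}{16L}.\tag{7}$$

Both versions implement $V$ exactly and reset the ancillas. Apart from the other gates of the segment, a pass costs $\tilde O(s)$ gates, including the adjacent reflections or measurement. Roughly $\sqrt s/\theta$ sequential calls thus share the cost of one.

### C. Gate Count

Pad $Q$ to a power of two with calls whose control is off. Let $q_\ell$ be the largest power of two not exceeding $\min\{Q,s_\ell,2\sqrt{s_\ell}/\theta_\ell\}$. The overhead of a pass at level $\ell$, divided by $q_\ell$, is

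$$w_\ell=\tilde O(s_\ell/q_\ell)=\tilde O\big(s_\ell/Q+1+\theta_\ell\sqrt{s_\ell}\big).\tag{8}$$

The levels are removed recursively. Let $J$ be a set of levels. Consider a unitary circuit made of $Q'$ consecutive slots, each containing one controlled $R_\ell^{\pm1}$ for every $\ell\in J$. Suppose it has $X$ other gates in total and that $q_\ell$ divides $Q'$ for all $\ell\in J$. We claim that it has an exact implementation with at most

$$\rho^{|J|}\Big(X+Q'\sum_{\ell\in J}w_\ell\Big)\tag{9}$$

gates, in expectation for the dynamic version.

The claim is trivial for empty $J$. Otherwise, choose $\ell\in J$ with the largest $q_\ell$, cut the circuit into segments of $q_\ell$ slots, and apply Sec. III B to each segment. Every pass is again a unitary circuit of the stated form, with $q_\ell$ slots and the level set $J\setminus\{\ell\}$. The remaining $q_j$ divide $q_\ell$.

If the segment has $X'$ other gates, induction bounds the cost of each pass by $\rho^{|J|-1}(X'+q_\ell\sum_{j\in J}w_j)$, whatever happened earlier. Multiplying by the expected number of passes and summing over the segments proves Eq. (9). Each level reuses its own $\tilde O(s_\ell)$ ancillas.

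Eqs. (3), (8) and (9) give the total cost

$$\rho^L\Big[G+\tilde O\Big(m_\varepsilon+Q+Q\sum_{\ell=1}^L\sigma_{s_{\ell-1}}\sqrt{s_\ell}\Big)\Big].\tag{10}$$

The three items of Theorem 1 follow from three choices of levels.

- For (a), take $s_\ell=\min\{2^\ell,m_\varepsilon\}$. Each summand is at most $\sqrt2\,\kappa_\varepsilon$, and Eq. (7) gives $\rho^L\le e^{\pi^2/16}<2$.
- For (b), take $L=1$ and $\rho=3$.
- For (c), take $s_\ell=\min\{2^{\ell\lceil\sqrt n\rceil},m_\varepsilon\}$ and $\rho=3$. Then $L\le\lceil\sqrt n\rceil$, and each summand is at most $2^{\lceil\sqrt n\rceil/2}\kappa_\varepsilon$. ∎

Cutting a computation into segments that are corrected or amplified originates in the simulation of fractional queries [17, 18]. Splitting by magnitude and recursing appears in [19]. Charging subroutines according to their weights is developed in [20]. Those methods take the cost of each component as given, whereas Sec. III B lowers the cost per call of an $s$-sparse component from $s$ to $\sqrt s$.

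### D. Optimality

A counting argument explains the term $2^n$, but it cannot give a bound that grows with $Q$. For that, we interleave the calls with oracle gates of unit cost, which represent the rest of the algorithm.

Let $D=2^{n-1}$ and $a_1\ge\dots\ge a_D\ge0$ with $\sum_ja_j^2=1$. For $f\in\{0,1\}^D$, define

$$|\psi_f\rangle=\sum_ja_j|j\rangle|f_j\rangle .$$

These states encode distributions with the same list of probabilities.

**Theorem 3 (lower bound).** There are constants $C_1,C_2$ with the following property. Let $r=\lceil C_1(n+\log Q)\rceil$, and let $s\le D$ satisfy $s\ge C_2r^3$ and $Qa_s\ge C_2r^2$. Then there are a string $f$ and an oracle problem such that:

1. The problem is solved with probability at least $0.9$ by $O(nQ)$ gates and at most $Q$ calls to $U^{\pm1}$, for any $U$ with $\|U|0\rangle-\psi_f\|\le1/(100Q)$.
2. Every unitary circuit of one-qubit, two-qubit and oracle gates that solves it with probability at least $2/3$ has $\Omega(Q\,s\,a_s/r^5)$ gates. The circuit may depend on $f$ and use any number of ancillas.

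The proof is in Appendix C. For uniform $a$ and $s=D$, the bound is $\tilde\Omega(Q2^{n/2})$. If $Q$ is too small for the hypothesis, then $Q2^{n/2}=\tilde O(2^n)$, and the counting bound of Appendix D applies. Theorem 1(b) is therefore optimal in the worst case, up to factors polynomial in $n$.

For general $a$, some $s$ satisfies $sa_s\ge\|a\|_1/n$, because $\sum_{j\le D}1/j\le n$. If this $s$ is below $C_2r^3$, then $\|a\|_1$ is itself polynomial in $n$. Otherwise, Theorem 3 gives $\tilde\Omega(Q\|a\|_1)$ once $Q\ge C_2r^2n2^n$. Together with Theorem 1(c), this determines the amortized unitary cost for every list of probabilities, under the worst labelling of the outcomes. It equals $\sum_x\sqrt{p_x}$ up to a factor $2^{O(\sqrt n)}$.

## IV. Application in Quantum Finance

We now return to the application in [4]. Call $p$ *$k$-piecewise monotone* if its domain splits into $k$ intervals on each of which $p$ is monotone. The log-normal, triangular and bimodal test distributions of [4] have $k=O(1)$, as do all log-concave distributions. No smoothness or parametric form is assumed.

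### A. Generator Training

Appendix D shows that the Haar coefficients of such a distribution satisfy

$$\sigma_m=O(kn^2/m),\qquad\text{so}\qquad m_\varepsilon=O(kn^2/\varepsilon),\qquad\kappa_\varepsilon=O(n\sqrt k).\tag{11}$$

By Theorem 2, $\tilde O(k/\varepsilon^3)$ samples give a generator with error $O(\varepsilon)$. Every $(Q,G)$-circuit that uses it runs with an expected number of gates at most

$$2G+\tilde O\big(k/\varepsilon+Q\sqrt k\big).\tag{12}$$

For constant $k$ and $Q\ge1/\varepsilon$, this is $\mathrm{poly}(n,\log(1/\varepsilon))$ gates per call. The scaling sought in [4] thus holds in the amortized sense, with a proven accuracy.

Measurements can be avoided for this class. In Eq. (10), take $s_\ell=k\,2^{2^\ell}$ for $\ell\ge1$, capped at the number of retained coefficients. By Eqs. (11) and (B4), every summand is $O(n^2\sqrt k)$. There are at most $1+\log_2n$ levels, so $3^L=O(n^2)$. This gives a unitary circuit with $\tilde O(G+k/\varepsilon+Q\sqrt k)$ gates.

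Other bases cover multivariate models. Suppose a known amplitude function in fixed dimension $d$ has Fourier tails $\sigma_m=O(m^{-\beta/d})$, as for Sobolev smoothness $\beta$. Then $\kappa_\varepsilon=O(1)$ whenever $\beta\ge d/2$, and Theorem 1(a) can be followed by a quantum Fourier transform.

### B. Option Pricing

Consider a payoff in $[0,1]$ that depends on $T$ independent draws from $p$ and is encoded in an amplitude by a circuit with $W$ gates. A European call has $T=1$. For a path-dependent option, the draws are the price increments.

QAE estimates the expected payoff within $O(\varepsilon)$, with probability at least $8/\pi^2$, using $O(1/\varepsilon)$ applications of the loading and payoff circuits [1]. Train the generator to accuracy $\varepsilon/T$, so that the joint state has error at most $\varepsilon$. Eq. (12) with $Q=O(T/\varepsilon)$ then gives an expected total of

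$$O(W/\varepsilon)+\tilde O(kT/\varepsilon)\tag{13}$$

gates.

In contrast, for $2^n\ge1/\varepsilon$ some monotone distributions require $\Omega(\varepsilon^{-1}/\log(1/\varepsilon))$ gates for one loader of accuracy $\varepsilon$ (Appendix D). Repeating such a loader inside QAE costs $\tilde\Omega(\varepsilon^{-2})$ gates, which is the scaling of classical Monte Carlo simulation. This holds for every ansatz and every training method, including a perfectly trained qGAN.

Eq. (13) counts quantum gates only. The classical training is done once and can be reused for many payoffs. A single European call can also be priced by classical quadrature, so it serves only as an illustration.

For particular tasks, savings are also possible by redesigning the algorithm, for example with multilevel estimators [21] or parallel amplitude amplification [12]. The latter evaluates the rest of the circuit more often. Theorem 1 requires no redesign and keeps the number of payoff evaluations at $O(1/\varepsilon)$.

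## V. Conclusion and Outlook

Sequential calls to a loader are quadratically cheaper than isolated calls. For generic distributions, $Q$ calls cost $\tilde O(2^n+Q2^{n/2})$ gates, which is optimal for unitary black-box compilation. For compressible distributions, the cost per call is bounded by an $\ell_1$ norm, and the generator can be learned from samples with a guaranteed accuracy.

The results are asymptotic. The construction needs $\tilde O(m_\varepsilon)$ ancillas, and its polynomial factors have not been optimized, so it is aimed at large fault-tolerant devices. For generic distributions it reduces the total gate count to the order of the best known $T$-count, but it does not reduce the $T$-count further.

Two questions remain open. The first is whether the factor $2^{O(\sqrt n)}$ in Theorem 1(c) can be made polynomial for all distributions. The second is whether dynamic circuits can improve on Theorem 1(a), since Theorem 3 does not cover gates that are chosen according to measurement outcomes.

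## Appendix A: Parallel State Preparation

We prove Lemma 1. Consider a table with at most $s$ distinct keys and $b$-bit values, where absent keys have value zero. To answer $K$ queries, form a record $(\text{key},0,\text{value})$ for each table entry and a record $(\text{key},1,0)$ for each query.

Sort the records by their first two fields with Batcher's network, which has $O((s+K)\log^2(s+K))$ comparators [22], and keep the comparison outcomes. Sweep from left to right, letting each query record copy the value of its left neighbour if their keys agree. Then use the stored outcomes to undo the permutation.

This Boolean circuit has size $(s+K)\,\mathrm{poly}(n,b,\log K)$. Computing it reversibly, copying the answers and uncomputing gives $K$ coherent lookups.

The state is built in $n+1$ rounds. For round $j\le n$, the keys are the prefixes $x$ of length $j-1$ that have nonzero probability under $\chi$. There are at most $s$ of them. The value is the angle $\vartheta_x\in[0,\pi/2]$ for which $\cos^2\vartheta_x$ is the conditional probability that the next bit is zero.

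In all $K$ registers, look up this angle, apply $e^{-i\vartheta_xY}$ to qubit $j$ with $b$ controlled rotations, and undo the lookup. The last round applies the phases of the amplitudes in the same way.

Exact angles would give $|\chi\rangle$ in each register. Rounding them to multiples of $2\pi2^{-b}$ changes each round by at most $2\pi2^{-b}$ in operator norm per register. All registers therefore hold the same state $|\chi'\rangle$, within the stated distance of $|\chi\rangle$. ∎

## Appendix B: Learning from Samples

We prove Theorem 2 with an adaptive histogram, in the spirit of wavelet thresholding and multiscale likelihood estimation [23].

**Estimator.** For a dyadic interval $I$, denote its halves by $I_0,I_1$. Let $u_I=\sqrt{p(I)}$, and let $\hat u_I$ be the square root of its empirical frequency. Set

$$\lambda^2=\big(n+2+\ln(1/\delta)\big)/N .$$

Call $I$ *marked* if $|\hat u_{I_0}-\hat u_{I_1}|>(n+2)\lambda$. Let $\mathcal T$ consist of the marked intervals and their ancestors, and let $\mathcal P$ be the partition obtained by splitting all members of $\mathcal T$. The estimate is the unit vector

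$$v=\sum_{I\in\mathcal P}\hat u_I\,\mathbf 1_I/\sqrt{|I|}.$$

Only intervals that contain samples can belong to $\mathcal T$. Hence $v$ and its at most $|\mathcal P|$ nonzero Haar coefficients are computed with $\tilde O(N)$ operations.

The binary relative entropy between $x$ and $x'$ is at least $(\sqrt x-\sqrt{x'})^2$. The Chernoff bound thus gives $\Pr(|\hat u_I-u_I|>\lambda)\le2e^{-N\lambda^2}$. There are fewer than $2^{n+1}$ dyadic intervals. With probability at least $1-\delta$, all of them satisfy $|\hat u_I-u_I|\le\lambda$, which we assume from now on.

**Flattening.** For a partition $\mathcal R$, define $\psi_{\mathcal R}=\sum_{I\in\mathcal R}u_I\mathbf 1_I/\sqrt{|I|}$. If a vector $y$ is constant on each cell of $\mathcal R$, then

$$\|\psi-\psi_{\mathcal R}\|\le\sqrt2\,\|\psi-y\| .\tag{B1}$$

To see this, let $\bar u_I=\langle\mathbf 1_I,\psi\rangle/\sqrt{|I|}\in[0,u_I]$. The squared left-hand side on $I$ equals $2u_I(u_I-\bar u_I)\le2(u_I^2-\bar u_I^2)$. This is twice the squared distance of $\psi$ from the constants on $I$.

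The same calculation for the vector $(u_{I_0},u_{I_1})$ shows that splitting a cell $I$ changes $\psi_{\mathcal R}$ by at most $|u_{I_0}-u_{I_1}|$ in norm.

**Statistical error.** Let $m=m_\varepsilon$, and let $y$ be the best $m$-term Haar approximation of $\psi$, so that $\|\psi-y\|\le\varepsilon$. Call an interval *active* if it contains the support of a nonconstant wavelet used in $y$. Ancestors of active intervals are active. At each of the depths $0,\dots,n-1$, at most $m$ intervals are active.

The vector $y$ is constant on every inactive interval. A marked inactive interval therefore satisfies

$$n\lambda<|u_{I_0}-u_{I_1}|\le\sqrt2\,\|(\psi-y)|_I\| .$$

So there are at most $2\varepsilon^2/(n\lambda)^2$ such intervals at each depth. Each contributes at most $n$ members to $\mathcal T$. It follows that $|\mathcal P|\le1+mn+2\varepsilon^2/\lambda^2$, and

$$\|v-\psi_{\mathcal P}\|\le\lambda\sqrt{|\mathcal P|}\le\lambda\sqrt{1+mn}+\sqrt2\,\varepsilon .\tag{B2}$$

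**Approximation error.** Refine $\mathcal P$ to $\mathcal P'$ by splitting all active intervals outside $\mathcal T$, one depth at a time. These intervals are unmarked, so they satisfy $|u_{I_0}-u_{I_1}|\le(n+4)\lambda$. Each of the $n$ rounds splits at most $m$ disjoint intervals. Since $y$ is constant on the cells of $\mathcal P'$, Eq. (B1) gives

$$\|\psi_{\mathcal P}-\psi\|\le n(n+4)\sqrt m\,\lambda+\sqrt2\,\varepsilon .\tag{B3}$$

Adding Eqs. (B2) and (B3) yields $\|v-\psi\|\le3\varepsilon+7n^2\sqrt m\,\lambda\le4\varepsilon$.

**Loading cost.** Let $\hat c$ and $c$ be the Haar coefficients of $v$ and $\psi$. The quantity $\sigma_j$ is the distance to the set of $j$-sparse vectors, so $\sigma_j(\hat c)\le\sigma_j(c)+4\varepsilon$. Hence $m_{5\varepsilon}(\hat c)\le m_\varepsilon(c)$.

For $1\le j<m_{5\varepsilon}(\hat c)$, we have $\sigma_j(\hat c)>5\varepsilon$ and thus $\sigma_j(c)>\varepsilon$. For these $j$,

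$$\sigma_j(\hat c)\le5\,\sigma_j(c),\tag{B4}$$

and consequently $\kappa_{5\varepsilon}(\hat c)\le5\kappa_\varepsilon(c)$.

Apply Theorem 1 to $\hat c$ with accuracy parameter $5\varepsilon$, and append the inverse Haar transform to the generator. Up to the ordering of the coefficients, the Haar transform applies a Hadamard gate to each qubit in order of increasing significance, controlled on all less significant qubits being zero. It adds $O(n^2)$ gates per call. The total error is at most $4\varepsilon+10\varepsilon$. ∎

## Appendix C: Lower Bound for Sequential Calls

We prove Theorem 3 using two published results.

- *Random access codes* ([24], Theorem 2 with $\eta=2$). Let a uniform $f\in\{0,1\}^s$ be encoded in at most $s/8$ qubits, and let $S$ be an independent uniform $r$-subset of $\{1,\dots,s\}$. If $s/r$ is sufficiently large, a measurement depending on $S$ returns $f|_S$ with probability at most $C_0(3/4)^r$, for an absolute constant $C_0$.
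- *Fixed-point search* [25]. Suppose the marked component of $U|0\rangle$ has norm at least $a$. Then $O(a^{-1}\log(2/\eta))$ calls to $U^{\pm1}$ and to the marking operation produce that component with probability at least $1-\eta$.

**The problem.** Put

$$h=\lfloor Qa_s/(C_2r^2)\rfloor,\qquad g=\lfloor s/(C_2r^3)\rfloor .$$

Both are at least one, and $hg=\Omega(Qsa_s/r^5)$. Take $f_j=0$ for $j>s$.

Let $S_1,\dots,S_h$ be independent uniform $r$-subsets of $\{1,\dots,s\}$, and let $z$ be a uniform bit. The oracle $O_0$ XORs a description of $S_1$ into its output register. For $1\le i\le h$, the oracle $O_i$ also has an $r$-bit key register. If this register holds $f|_{S_i}$, the oracle XORs $S_{i+1}$ into its output register, or $z$ if $i=h$. Otherwise it does nothing. The task is to find $z$.

**Solution with a loader.** Suppose first that the loader is exact. For $j\le s$, fixed-point search for the index $j$ returns $|j\rangle|f_j\rangle$ with failure probability $1/(100Q)$, using $O(r/a_s)$ calls.

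Following the chain of oracles requires $hr\le Q$ such lookups, each in a fresh register. This takes $O(hr^2/a_s)\le Q$ calls for large $C_2$, with $O(n)$ other gates per call. The success probability is at least $0.99$.

An approximate loader as in the theorem is within $1/(100Q)$ of an exact one in operator norm. Using it lowers the success probability by at most $0.02$.

**Solution without a loader.** Suppose that for every $f$ some circuit with at most $hg$ gates succeeds with probability at least $2/3$. Pad each circuit to exactly $hg$ gates. Round the non-oracle gates to a fixed net of precision $1/(100hg)$. This changes the output state by at most $0.01$, and each rounded gate is described by $O(r)$ bits. Now choose the first $s$ bits of $f$ uniformly.

Cut the circuit into $h$ windows of $g$ gates. As in hybrid arguments for hash chains [26], define a *truncated* circuit by deleting, in window $t$, all gates $O_i$ with $i\ge t$. Its final state does not depend on $z$. Its state at the start of window $t$ depends only on $f$ and $S_1,\dots,S_{t-1}$.

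Fix a gate position in window $t$, an index $i\ge t$, and all sets other than $S_i$. Encode $f$ by three items:

1. the reduced state of the truncated circuit at the start of the window, on the qubits touched by the original window;
2. the list of gates in the window;
3. the key $f|_{S_j}$ of each retained gate $O_j$ in the window with $j\ge1$.

None of these depends on $S_i$, because retained gates have $j<t\le i$. Each gate touches $O(r^2)$ qubits and is described by $O(r^3)$ bits. The encoding therefore has $O(gr^3)\le s/8$ qubits for large $C_2$.

A decoder who is given $S_i$ knows all the sets. It can run the truncated window up to the chosen position and, if the gate there is $O_i$, measure its key register. By the random access code bound, the probability that this gate is $O_i$ and its key register holds $f|_{S_i}$ is at most $C_0(3/4)^r$.

Summing over $i$, a given position carries a deleted gate with a correct key with average probability at most $hC_0(3/4)^r$.

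A deleted gate acts as the identity unless its key is correct. Restoring the deleted gates one at a time, from last to first [26], and applying Jensen's inequality bounds the expected distance between the full and truncated output states by

$$2hg\sqrt{hC_0(3/4)^r}.$$

Since $h\le Q$ and $g\le2^n$, this is at most $0.01$ for large $C_1$.

The truncated circuit finds $z$ with probability $1/2$. The original circuits therefore succeed with average probability at most $1/2+0.04<2/3$, a contradiction. Hence some $f$ requires more than $hg$ gates. ∎

## Appendix D: Piecewise Monotone Distributions and Single Calls

**Proof of Eq. (11).** Let $2^{-n}\le\eta\le1$. Set all amplitudes below $\eta2^{-n/2}$ to zero, and round the others down to powers of $1+\eta$. This changes $\psi$ by at most $2\eta$.

The rounded vector takes $O(n/\eta)$ values and is monotone on each of the $k$ pieces, so it has $O(kn/\eta)$ jumps. A nonconstant Haar wavelet has a nonzero coefficient only if a jump lies inside its support. Each jump lies inside at most $n$ supports. The rounded vector therefore has $O(kn^2/\eta)$ nonzero coefficients.

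For $m\le2^n$, choose $\eta$ to be a sufficiently large multiple of $kn^2/m$. This gives $\sigma_m=O(kn^2/m)$, and the bound is trivial if that choice exceeds one. The bounds on $m_\varepsilon$ and $\kappa_\varepsilon$ follow from this and $\sigma_m\le1$. ∎

**Counting bounds.** A circuit with $G\ge n$ gates is described, up to error $\varepsilon$, by $O(G\log(G/\varepsilon))$ bits. Suppose that $2^{\Omega(B)}$ distributions have pairwise total variation distance greater than $4\varepsilon$. Loaders of accuracy $\varepsilon$ for them must have distinct descriptions. Some loader therefore has $G\log(G/\varepsilon)=\Omega(B)$.

By the Gilbert–Varshamov bound, there are $2^{\Omega(B)}$ strings $f\in\{0,1\}^B$ with pairwise Hamming distance at least $B/4$. For $B=2^{n-1}$ and uniform $a$, the distributions encoded by the states $\psi_f$ of Sec. III D have pairwise distance at least $1/4$. This gives $\Omega(2^n/n)$ gates at a small constant error.

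For monotone distributions, let $2^{-n}\le\varepsilon\le1/80$, and let $B$ be the largest power of two not exceeding $1/(80\varepsilon)$. Split the domain into $B$ equal blocks. On block $j=1,\dots,B$, set

$$p_f(x)=2^{-n}\Big(\frac32-\frac{j-1/2}{B}\pm\frac{f_j}{2B}\Big),$$

with the plus sign on the first half of the block and the minus sign on the second.

Each $p_f$ is a nonincreasing probability distribution. Every differing bit contributes $1/(4B^2)$ to the total variation distance, so distinct codewords are at distance at least $1/(16B)\ge5\varepsilon$. Some $p_f$ thus requires $\Omega(\varepsilon^{-1}/\log(1/\varepsilon))$ gates. ∎
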